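\documentclass[a4paper,12pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\mE}{\mathbb{E}}
\newcommand{\mP}{\mathbb{P}}
\newcommand{\mR}{\mathbb{R}}
\newcommand{\mZ}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ind}{\mathbb{I}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\allowdisplaybreaks

\title[Random walks conditioned to avoid each other]{Random walks with finite variance conditioned to avoid each other, and multiscaling of coalescing walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\setlength{\parindent}{0pt}
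\setlength{\parskip}{3pt}

\begin{abstract}
Random walks on $\mZ$ that can jump over each other may avoid collisions without keeping their order. For $k$ such walks with finite variance we show that the probability of no collision up to time $t$ is asymptotic to a constant times $t^{-k(k-1)/4}$. We deduce that the $k$-point correlation function of coalescing random walks is asymptotic to a constant times $t^{-k(k+1)/4}$, which proves the universality of the multiscaling law known for the exactly solvable models. For $k\geq4$, each law holds if and only if the jumps have a finite moment of order $k-1$. For $k=3$ the criterion is a finite $z^2\log|z|$ moment. Both constants are given by a harmonic function, which is a series over the successive changes of order. The walks conditioned never to collide settle in a random order and converge to Dyson's Brownian motion.
\end{abstract}

\maketitle
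\tableofcontents

\section{Introduction}

Systems of independent particles that are forbidden to meet have a long history in probability and statistical physics. Let $T$ be the first time at which two of $k$ independent random walks on $\mZ$ occupy the same site. For walks with finite variance, $T$ is almost surely finite. One then asks for the decay of $\mP^x(T>t)$ and for the limit of the laws $\mP^x(\,\cdot\mid T>t)$.

The model case is Brownian motion. The determinant formula of Karlin and McGregor \cite{KM} gives
\begin{equation}\label{fisher}
\mP^x(T>t)\sim \mathrm{const}(x)\,t^{-k(k-1)/4},
\end{equation}
and the conditioned process is Dyson's Brownian motion (Dyson \cite{Dy}, Grabiner \cite{Gr}). The same method covers nearest-neighbour walks, the vicious walkers of Fisher \cite{Fi}. It needs particles that cannot pass each other without meeting.

For general jumps, Eichelsbacher and K\"onig \cite{EK} studied the stronger requirement that the walks keep their order. Denisov and Wachtel \cite{DW10} proved the analogue of \eqref{fisher} for ordered walks under $k-1$ moments if $k\geq4$, and under $2+\delta$ moments if $k=3$. They later treated general cones \cite{DW15,DW24}. For the collision time, results on ordered walks give only a lower bound. The case $k=2$ is that of one walk avoiding a point, and goes back to Kesten and Spitzer \cite{KS} and Kesten \cite{Ke}. Yu \cite{Yu} found the asymptotics for all $k$ when the jumps are attracted to a stable law of index at most $1$.

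A second problem concerns coalescing random walks. On the basis of a renormalisation group analysis, Munasinghe, Rajesh and Zaboronski \cite{MRZ} predicted that correlation functions decay with universal exponents that are nonlinear in the number of points. In one dimension this multiscaling law reads
\begin{equation}\label{multi}
\mP(x_1,\dots,x_k\text{ are occupied at time }t)\sim\mathrm{const}(x)\,t^{-k(k+1)/4}.
\end{equation}
For coalescing Brownian motions the exponent was established by Munasinghe et al.\ \cite{MRTZ}, and the asymptotics by Tribe and Zaboronski \cite{TZ} through a Pfaffian formula. Such formulas also hold for nearest-neighbour walks (Garrod et al.\ \cite{GPTZ}). Outside the solvable models, sharp results are known in the plane (Lukins et al.\ \cite{LTZ}) and for stable index at most $1$ \cite{Yu}. There the walks are transient or barely recurrent, and correlations do not change the power of $t$. To our knowledge, \eqref{fisher} for $k\geq3$ and \eqref{multi} have remained open for finite-variance walks that can jump over each other, even when the jumps are bounded.

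In this article we prove both laws, identify the constants, and determine exactly which jump laws of finite variance obey them. The method comes from the work of D\"oring, Watson and Wei{\ss}mann \cite{DWW} on a L\'evy process avoiding an interval, which has a random walk precursor due to Vysotsky \cite{Vy}. They cut the path at its successive jumps across the obstacle, integrate the harmonic function of the half-line against the laws of the landing points, and sum the resulting series using a contraction inequality and a uniform chance of being killed near the obstacle. We replace the two half-lines by the $k!$ Weyl chambers. The new difficulty is that the obstacle is unbounded. Jumps across it occur at every spatial scale, and each carries a weight that depends on all the other particles. We therefore prove the contraction for a weight that changes with the scale.

We first fix the notation and collect the known results that will be used.

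\textbf{Random walks:} Fix $k\geq2$ and put $p=k(k-1)/2$. Under $\mP^x$, the coordinates of $\xi=(\xi^1,\dots,\xi^k)$ are independent continuous-time walks started from $x\in\mZ^k$, each of which jumps by $z\neq0$ at rate $\mu(z)$. The natural filtration is $(\cF_t)$ and the generator is
\[
\cL g(x)=\sum_{i=1}^k\sum_z\mu(z)\big(g(x+ze_i)-g(x)\big).
\]
Throughout we assume
\[
(\mathbf{A})\qquad \sum_z z^2\mu(z)=1,\text{ and the support of $\mu$ generates the group }\mZ.
\]
Apart from finiteness of the variance, this is only a choice of units. The walks may have a drift $v=\sum_z z\mu(z)$, and we write $\bar\xi_t=\xi_t-vt\one$, where $\one=(1,\dots,1)$. The decisive condition is
\[
(\mathbf{M})\qquad \sum_z z^2\log|z|\,\mu(z)<\infty\ \text{ if }k=3,\qquad \sum_z|z|^{k-1}\mu(z)<\infty\ \text{ if }k\geq4.
\]
For $k=2$ it is void. A hat marks objects that belong to the dual walks, with rates $\mu(-z)$. We use $|\cdot|$ for the maximum norm. Constants $c,C\in(0,\infty)$ depend only on $k$ and $\mu$ unless indicated.

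\textbf{Coalescing random walks:} Draw arrows from $y$ to $y+z$ at the times of independent Poisson processes of rate $\mu(z)$, and let particles follow the arrows. They then move independently until they meet, and together afterwards. We denote by $\eta_t$ the set of occupied sites, starting from a set $\eta_0$ that is independent of the arrows. For a tuple $y=(y_1,\dots,y_m)$ of any length, put
\[
\rho_t(y)=\mP(y_1,\dots,y_m\in\eta_t)
\]
if the entries are distinct, and $\rho_t(y)=0$ otherwise.

\textbf{Chambers and $h$-transforms:} Let
\[
\Delta(x)=\prod_{i<j}(x_j-x_i),\qquad D=|\Delta|,\qquad D_r(x)=\prod_{i<j}\big(r+|x_j-x_i|\big).
\]
The collision time $T$ is the exit time of $\xi$ from $S=\{x\in\mZ^k:\Delta(x)\neq0\}$. Note that $D_1\leq2^pD$ on $S$. A chamber $W$ is one of the $k!$ components of $\{\Delta\neq0\}\subset\mR^k$. If $\mu$ has a finite moment of order $k-1$, then $\cL\Delta$ is an antisymmetric polynomial of degree less than $p$. Hence $\cL\Delta=0$ and $\Delta(\xi_t)$ is a martingale, a fact due to K\"onig, O'Connell and Roch \cite{KOR}.

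We call $g:S\to\mR$ harmonic if $\mE^x[g(\xi_t);T>t]=g(x)$ for all $x\in S$ and $t\geq0$. A positive harmonic function $h$ defines a Markov chain on $S$ by
\[
\mP^x_h(\Lambda,\tau<\infty)=h(x)^{-1}\mE^x[h(\xi_\tau);\Lambda,\tau<T],
\]
where $\tau$ is any stopping time and $\Lambda\in\cF_\tau$.

\textbf{Brownian motion:} Put
\[
\phi_W(y)=\gamma_kD(y)e^{-\sum_iy_i^2/2}\,\ind_W(y),\qquad \gamma_k^{-1}=(2\pi)^{k/2}\prod_{j=1}^{k-1}j!.
\]
Mehta's integral \cite[Chapter 17]{Me} gives
\begin{equation}\label{mehta}
\int\phi_W=\kappa_k:=\prod_{j=1}^k\frac{\Gamma(j/2)}{\sqrt\pi\,\Gamma(j)},\qquad\int D\phi_W=1,\qquad\int\phi_W^2=2^{-k^2/2}\gamma_k.
\end{equation}
We need two classical facts.

(B1) Let $b(x,\cdot)$ be the density at time $1$ of standard Brownian motion started at $x\in W$ and killed on leaving $W$. Then $b(x,\cdot)/D(x)\to\phi_W$ in $L^1$ as $x\to0$ in $W$. Dyson's Brownian motion in $W$ is the $D$-transform of this killed process. When started from the origin, it has density $D\phi_W$ at time $1$. See \cite{KM,Gr}.

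(B2) Start coalescing standard Brownian motions from a countable dense subset of $\mR$, and let $a_0<\dots<a_k$. The probability that each interval $(a_{i-1},a_i)$ contains a particle at time $u>0$ equals the probability that independent Brownian motions from $a_0,\dots,a_k$ do not meet up to time $u$. This is Arratia's duality \cite{Ar79}; see also T\'oth and Werner \cite{TW}.

\section{Main results}

The harmonic functions are built from the times at which the order of the particles changes. Let $\tau_0=0$. If $\tau_n<T$, let $\tau_{n+1}$ be the first time after $\tau_n$ at which $\xi$ leaves the chamber containing $\xi_{\tau_n}$. Otherwise let $\tau_{n+1}=T$. For $x,y\in S$ define
\[
\nu_n^x(y)=\mP^x(\xi_{\tau_n}=y,\ \tau_n<T),\qquad V(x)=D(x)-\sgn(\Delta(x))\,\mE^x[\Delta(\xi_{\tau_1})].
\]
Inside each chamber, $V$ is the function introduced in \cite{EK} for ordered walks. It takes the place of the ladder height potential in the series of \cite{DWW}:
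\begin{equation}\label{series}
h_W(x)=\sum_{n=0}^\infty\sum_{y\in W\cap S}V(y)\,\nu_n^x(y),\qquad h=\sum_Wh_W.
\end{equation}

\begin{theorem}\label{thm_harm}
Assume $(A)$ and $(M)$. Then $V$ is well defined and non-negative, each $h_W$ is finite and harmonic, and $D\leq h\leq CD$. The function $h$ is the only harmonic function $g$ with
\begin{equation}\label{unique}
\lim_{r\to\infty}\sup_{x\in S}\frac{|g(x)-D(x)|}{D_r(x)}=0.
\end{equation}
If $\mu(z)>0$ for some $|z|\geq2$, then every $h_W$ is strictly positive on all of $S$.
\end{theorem}

These functions govern the non-collision probability. Below, a statement holds \emph{for $|x|=o(\sqrt t)$} if it holds along all sequences $t\to\infty$ and $x=x_t\in S$ with $|x_t|/\sqrt t\to0$. This includes fixed $x$.

\begin{theorem}\label{thm_tail}
Assume $(A)$ and $(M)$. Then, for $|x|=o(\sqrt t)$,
\[
\mP^x(T>t)\sim\kappa_k\,h(x)\,t^{-k(k-1)/4}.
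\]
More precisely,
\begin{equation}\label{ell1}
\sum_{y\in\mZ^k}\Big|t^{p/2}\mP^x(\xi_t=y,T>t)-t^{-k/2}\sum_Wh_W(x)\,\phi_W\Big(\frac{y-vt\one}{\sqrt t}\Big)\Big|=o(h(x)).
\end{equation}
\end{theorem}

Fisher's reunion exponent is universal as well. Here the chambers contribute separately to the constant.

\begin{corollary}\label{cor_local}
Assume $(A)$ and $(M)$. For $x,y\in S$,
\[
\lim_{t\to\infty}t^{k^2/2}\,\mP^x\big(\xi_t=y+\lfloor vt\rfloor\one,\ T>t\big)=\gamma_k\sum_Wh_W(x)\hat h_W(y).
\]
\end{corollary}

We turn to the conditioned walks. Their long-time behaviour gives a meaning to each term of \eqref{series}.

\begin{theorem}\label{thm_cond}
Assume $(A)$ and $(M)$, and let $x\in S$.
\begin{enumerate}
\item[(i)] $\lim_{t\to\infty}\mP^x(\Lambda\mid T>t)=\mP_h^x(\Lambda)$ for $\Lambda\in\cF_u$, $u\geq0$.
\item[(ii)] Under $\mP_h^x$, the probability that the order changes exactly $n$ times and the last chamber is $W$ equals $h(x)^{-1}\sum_{y\in W\cap S}V(y)\nu_n^x(y)$. In particular, the order is eventually constant, and the last chamber is $W$ with probability $h_W(x)/h(x)$.
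\item[(iii)] Under $\mP_h^x$, the process $(\bar\xi_{tu}/\sqrt t)_{u\geq0}$ converges in law as $t\to\infty$. The limit is Dyson's Brownian motion from the origin, in a chamber $W$ chosen with probability $h_W(x)/h(x)$.
\end{enumerate}
\end{theorem}

The next theorem is the multiscaling law. Note that $\hat h(x)=h(-x)$.

\begin{theorem}\label{thm_coal}
Assume $(A)$ and $(M)$. Let $\eta_0$ be almost surely non-empty with a translation invariant law, for instance $\eta_0=\mZ$. Then, for $|x|=o(\sqrt t)$,
\[
\mP(x_1,\dots,x_k\in\eta_t)\sim k!\,\kappa_{k+1}\,\hat h(x)\,t^{-k(k+1)/4}.
\]
\end{theorem}

\begin{remark}
Take $\eta_0=\mZ$ and mark each site independently with probability $1/2$. The particles of $\eta_t$ with an odd number of marked ancestors form a system of annihilating random walks. Given the arrows, these parities are independent and fair (this is the thinning relation of \cite{Ar81}). Hence Theorem \ref{thm_coal} holds, with an extra factor $2^{-k}$, for annihilating walks started from the product measure of density $1/2$.
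\end{remark}

Finally, the moment condition cannot be weakened for any jump law.

\begin{theorem}\label{thm_nec}
Assume that $(A)$ holds and $(M)$ fails, and let $\eta_0=\mZ$. Then, for every $x\in S$,
\[
\lim_{t\to\infty}t^{k(k-1)/4}\,\mP^x(T>t)=\infty\qquad\text{and}\qquad\lim_{t\to\infty}t^{k(k+1)/4}\rho_t(x)=\infty.
\]
\end{theorem}

Thus finite variance alone does not give the $t^{-3/2}$ law for three walks. A logarithmic moment condition of the same form appears for exit times from cones in \cite{DW24}.

\section{An explicit example}

For geometric jumps to the right, $h$ can be found in closed form for every $k$. Fix $q\in(0,1)$ and let $\mu(z)$ be proportional to $q^z\ind_{\{z\geq1\}}$, normalised as in $(A)$. Define commuting operators on polynomials by
\[
U_ig(x)=\sum_{m\geq0}q^mg(x+me_i).
\]
The function $h$ is symmetric, and we claim that
\begin{equation}\label{bethe}
h(x)=P(x):=\Big[\prod_{i<j}(1+U_j-U_i)\Big]\Delta(x),\qquad x_1<\dots<x_k.
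\end{equation}
The computation is a coordinate Bethe ansatz in the manner of Lieb and Liniger \cite{LL}.

Let $g$ be the symmetric function that equals $P$ on increasing tuples and vanishes outside $S$. Fix an increasing tuple $x$ and an index $i$. For $j\geq i$, let $P_j(y)$ be the value of $P$ at the tuple obtained from $x$ by deleting $x_i$ and then inserting $y$ as the $j$-th entry. If particle $i$ jumps to $y>x_i$, the new value of $g$ is the telescoping sum
\[
P_i(y)+\sum_{j>i}\big(\ind_{\{y>x_j\}}P_j(y)-\ind_{\{y\geq x_j\}}P_{j-1}(y)\big).
\]
Multiply by $q^{y-x_i}$ and sum over $y$ and $i$. This shows that $\cL g(x)-\cL P(x)$ is a constant multiple of
\[
\sum_{i<j}q^{x_j-x_i}\,(1+U_{j-1}-U_j)P(x^{ij}),
\]
where $x^{ij}$ is $x$ with $x_i$ deleted and $x_j$ repeated in positions $j-1$ and $j$. The operator $(1+U_{j-1}-U_j)\prod_{a<b}(1+U_b-U_a)$ is symmetric in the indices $j-1$ and $j$. It maps $\Delta$ to a polynomial that is antisymmetric in these two variables, so every summand vanishes. Moreover $\cL P=0$, because $\cL$ commutes with the $U_i$. Hence $\cL g=0$ on $S$. Since $\mu$ has all moments, $g$ is harmonic.

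By Taylor's formula, $P-\Delta$ is a linear combination of derivatives of $\Delta$ of order at least one. Each of them is bounded by $CD_r/r$ for $r\geq1$. So $g$ satisfies \eqref{unique}, and \eqref{bethe} follows. For $k=2$, for instance, Theorem \ref{thm_coal} becomes
\[
\mP(0,d\in\eta_t)\sim\frac1{2\sqrt\pi}\Big(d+\frac{2q}{(1-q)^2}\Big)t^{-3/2},\qquad d\geq1.
\]

\section{Proofs}\label{sec_proofs}

We begin with standard estimates, which need only $(A)$. Part (ii) expresses the uniform chance of being killed near the obstacle.

\begin{lemma}\label{lem_pair}
Let $\sigma$ be the meeting time of two walks started at distance $d$.
\begin{enumerate}
\item[(i)] $\mP(\sigma>t)\leq Cd/\sqrt t$ for all $t>0$.
\item[(ii)] For $a,q\geq1$, the time $\ell_a$ that the walks spend at distance at most $a$ before $\sigma$ satisfies $\|\ell_a\|_q\leq C_qa^2$, uniformly in $d$.
\item[(iii)] Take finitely many coalescing walks whose starting points, divided by $\sqrt t$, converge. After centring and diffusive rescaling, the walks and their first collision time converge jointly to coalescing Brownian motions and their first collision time.
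\end{enumerate}
\end{lemma}

\begin{proof}
Let $\theta_t(z)$ be the probability that walks from $0$ and $z$ have not met by time $t$. The arrow construction shows that $\theta_t$ is even and subadditive. Let $Z$ be the difference of two independent walks, with $Z_0=0$. Decomposing at the last visit of $Z$ to $0$ and using the local limit theorem, we get for $t\geq1$
\[
1\geq\mu(z)\theta_t(z)\int_0^t\mP(Z_s=0)\,\dd s\geq c\,\mu(z)\theta_t(z)\sqrt t.
\]
The support of $\mu$ generates $\mZ$, so $\theta_t(1)\leq C/\sqrt t$, and (i) follows.

By (i), walks at distance at most $a$ meet within time $Ca^2$ with probability at least $1/2$. The strong Markov property gives $\mP(\ell_a>nCa^2)\leq2^{-n}$, which proves (ii).

For (iii), apply Donsker's theorem up to the first time two walks are within distance $\delta\sqrt t$. By (i), these two coalesce within a further time $\delta t$, except with probability $C\sqrt\delta$. Let $\delta\to0$ and use induction on the number of walks.
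\end{proof}

For the rest of Section \ref{sec_proofs} we assume $(A)$ and $(M)$.

\subsection{Finiteness of the series}

The total weight of the landing points up to time $t\leq\infty$ is
\[
F_t(x)=\sum_{n\geq1}\mE^x[D(\xi_{\tau_n});\ \tau_n\leq t,\ \tau_n<T].
\]
For $r\geq1$ put
\[
\eps(r)=\frac1r\sum_{|z|\leq r}|z|^3\mu(z)+r^{3-k}\sum_{|z|>r}|z|^{k-1}\mu(z),\qquad\bar\eps(r)=\sum_{n\geq0}\eps(2^nr).
\]
Summing over $n$ first gives
\[
\bar\eps(r)\leq C\sum_z\mu(z)\Big(z^2\min(1,|z|/r)+g_k(z)\ind_{\{|z|>r\}}\Big),
\]
where $g_2(z)=z^2$, $g_3(z)=z^2\log(2|z|)$ and $g_k(z)=|z|^{k-1}$ for $k\geq4$. By $(M)$, the function $\bar\eps$ is bounded and tends to zero at infinity.

\begin{proposition}\label{prop_fin}
For all $x\in S$, $r\geq1$ and $t\geq0$,
\begin{align}
F_\infty(x)&\leq C\bar\eps(r)D_r(x),\label{Fbound}\\
\mE^x\big[D_{\sqrt{1+t}}(\xi_t);T>t\big]&\leq CD(x).\label{Mbound}
\end{align}
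In particular,
\begin{equation}\label{Tbound}
\mP^x(T>t)\leq CD(x)(1+t)^{-p/2}.
\end{equation}
\end{proposition}

The proof rests on three lemmas about a time interval of length $r^2$. For $r\geq1$ let
\[
w_i=1+\frac1r\sup_{s\leq r^2}|\bar\xi_s^i-x_i|,\qquad\Pi=\prod_{i=1}^kw_i^{k-1},\qquad\psi_r(a)=\mE^x\big[\Pi;\max_iw_i>a\big].
\]
The $w_i$ are independent, and their law does not depend on $x$. For $s\leq r^2$,
\begin{equation}\label{weights}
r+|\xi_s^i-\xi_s^j|\leq(r+|x_i-x_j|)\,w_iw_j,\qquad\text{hence}\qquad D_r(\xi_s)\leq D_r(x)\,\Pi.
\end{equation}

\begin{lemma}\label{lem_w}
The moment of order $\max(2,k-1)$ of $w_i$ is bounded in $r\geq1$. Moreover, $\psi_r(a)\leq C(a^{-1}+\eps(r))$, and $\sup_{r\geq1}\psi_r(a)\to0$ as $a\to\infty$.
\end{lemma}

\begin{proof}
Split $\bar\xi^i-x_i$ into the compensated sums of the jumps of size at most $r$ and of the larger jumps. Let $w'$ be one plus the rescaled supremum of the first part, and $w''$ the rescaled supremum of the second, so that $w_i\leq w'+w''$. For a compensated compound Poisson process $N$ with jump rates $\mu'$, and $q\geq2$, the inequalities of Doob and Rosenthal give
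\[
\mE\sup_{s\leq t}|N_s|^q\leq C_q\Big(t\sum z^2\mu'(z)\Big)^{q/2}+C_q\,t\sum|z|^q\mu'(z).
\]
So every moment of $w'$ is bounded in $r$, and so is the second moment of $w''$. For $k\geq3$ we also get $\mE[(w'')^{k-1}]\leq C\eps(r)$, because $\sum_{|z|>r}z^2\mu(z)\leq\min(1,\eps(r))$. For $k=2$ the same bound follows from $\mE[w'']\leq2r\sum_{|z|>r}|z|\mu(z)$. This proves the first claim.

The second claim follows from independence and
\[
w_i^{k-1}\ind_{\{w_i>a\}}\leq(2w')^k/a+(2w'')^{k-1}.
\]
For the last claim, use the second one for $r\geq r_0$ with $r_0$ large. For $r\leq r_0$, the $w_i$ are dominated by fixed independent variables with finite moment of order $k-1$.
\end{proof}

The second lemma bounds the weight of the landing points at a single scale.

\begin{lemma}\label{lem_over}
$F_{r^2}(x)\leq C\eps(r)D_r(x)$ for all $x\in S$ and $r\geq1$.
\end{lemma}

\begin{proof}
By the compensation formula,
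\[
F_{r^2}(x)=\sum_{i,z}\mu(z)\,\mE^x\int_0^{r^2\wedge T}D(\xi_s+ze_i)\,\ind_{\{\xi_s+ze_i\text{ is not in the chamber of }\xi_s\}}\,\dd s.
\]
If the indicator equals one, some $\xi^j_s$ with $j\neq i$ lies between $\xi_s^i$ and $\xi_s^i+z$. Then $|\xi_s^i-\xi_s^j|\leq|z|$, and the factor of $D(\xi_s+ze_i)$ that belongs to the pair $\{i,j\}$ is at most $|z|$. We bound the other factors by \eqref{weights}. The jump affects $k-2$ of them, so
\[
D(\xi_s+ze_i)\leq D_r(x)\,\frac{|z|}r\Big(1+\frac{|z|}r\Big)^{k-2}(w_iw_j)^{k-2}\prod_{l\neq i,j}w_l^{k-1}.
\]
The time during which $|\xi_s^i-\xi_s^j|\leq|z|$ is at most $\ell_{|z|}\wedge r^2$, where $\ell_{|z|}$ depends only on the walks $i$ and $j$. The last product is independent of these two walks and has bounded mean. H\"older's inequality and Lemmas \ref{lem_pair}(ii) and \ref{lem_w} give
\[
\mE^x\big[(\ell_{|z|}\wedge r^2)(w_iw_j)^{k-2}\big]\leq\|\ell_{|z|}\wedge r^2\|_{k-1}\,\|w_iw_j\|_{k-1}^{k-2}\leq C(z^2\wedge r^2).
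\]
Summing over $i$, $j$ and $z$ finishes the proof.
\end{proof}

The third lemma is the contraction inequality.

\begin{lemma}\label{lem_contr}
For all $x\in S$ and $r\geq1$,
\[
\mE^x[D_{2r}(\xi_{r^2});T>r^2]\leq\tfrac12D_r(x)+CD(x).
\]
\end{lemma}

\begin{proof}
By \eqref{weights}, the left-hand side is at most $2^pD_r(x)\,\mE^x[\Pi;T>r^2]$. If two coordinates of $x$ are within distance $\delta r$, Lemma \ref{lem_pair}(i) gives
\[
\mE^x[\Pi;T>r^2]\leq\psi_r(a)+Ca^{k(k-1)}\delta.
\]
Choose $a$ and then $\delta$, independently of $r$, so that this is at most $2^{-p-1}$. If all distances exceed $\delta r$, then $D_r(x)\leq(1+1/\delta)^pD(x)$, and we use $\mE^x[\Pi]\leq C$.
\end{proof}

To combine the lemmas we cut the path at the times $\tau_n$. Optional stopping of $\Delta(\xi)$ yields
\begin{equation}\label{Vt}
V_u(y):=\mE^y[D(\xi_u);\tau_1>u]=D(y)-\sgn(\Delta(y))\,\mE^y[\Delta(\xi_{\tau_1});\tau_1\leq u].
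\end{equation}
By the strong Markov property,
\begin{equation}\label{cut}
\mE^x[D(\xi_t);\xi_t\in W,T>t]=\sum_{n\geq0}\mE^x\big[V_{t-\tau_n}(\xi_{\tau_n});\ \xi_{\tau_n}\in W,\ \tau_n\leq t,\ \tau_n<T\big].
\end{equation}
Insert \eqref{Vt}, sum over $W$ and recall that $D(\xi_T)=0$. This gives
\begin{equation}\label{DF}
\mE^x[D(\xi_t);T>t]\leq D(x)+2F_t(x).
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop_fin}]
Let $r_n=2^nr$, $t_0=0$ and $t_{n+1}=t_n+r_n^2$. Define
\[
M_n=\mE^x[D_{r_n}(\xi_{t_n});T>t_n],\qquad u_n=D_r(x)+F_{t_n}(x).
\]
Apply the Markov property at $t_n$. Lemma \ref{lem_contr} with \eqref{DF}, and Lemma \ref{lem_over}, give
\[
M_{n+1}\leq\tfrac12M_n+Cu_n,\qquad u_{n+1}\leq u_n+C\eps(r_n)M_n.
\]
Since $M_0=u_0$ and $u_n$ is non-decreasing, the first inequality implies $M_n\leq Cu_n$. The second then implies $u_n\leq D_r(x)e^{C\bar\eps(r)}$. As $\bar\eps$ is bounded, this proves \eqref{Fbound}, and also $M_n\leq CD_r(x)$.

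Now take $r=1$. If $t\in[t_n,t_{n+1}]$, then $\sqrt{1+t}\leq2r_n$. By \eqref{weights}, the left-hand side of \eqref{Mbound} is at most $CM_n\leq CD_1(x)\leq CD(x)$. Finally, \eqref{Tbound} follows from $D_r\geq r^p$.
\end{proof}

From now on $t_n=(4^n-1)/3$. We call $[t_n,t_{n+1}]$ the $n$-th step, and write $w_i^{(n)}$ for the variable $w_i$ with $r=2^n$, formed from the increments during that step.

\subsection{Harmonicity of \texorpdfstring{$h_W$}{hW}}

\begin{proof}[Proof of Theorem \ref{thm_harm}]
We have $\mE^y[D(\xi_{\tau_1})]\leq F_\infty(y)<\infty$ and $\tau_1\leq T<\infty$. So $V$ is well defined, and \eqref{Vt} shows that $V=\lim_{u\to\infty}V_u\geq0$. Moreover,
\[
V_u(y)\leq D(y)+\mE^y[D(\xi_{\tau_1})],
\]
and the integral of this bound against $\sum_n\nu_n^x$ equals $D(x)+2F_\infty(x)$. Dominated convergence in \eqref{cut} gives
\begin{equation}\label{hlim}
h_W(x)=\lim_{t\to\infty}\mE^x[D(\xi_t);\xi_t\in W,T>t].
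\end{equation}
Separating the term $n=0$ of \eqref{series}, we also get, for every $r\geq1$,
\begin{equation}\label{hD}
|h_W(x)-D(x)\ind_W(x)|\leq2F_\infty(x)\leq C\bar\eps(r)D_r(x).
\end{equation}

The bound $h\leq CD$ follows from \eqref{hlim} and \eqref{Mbound}. The bound $h\geq D$ holds because $D(\xi_{t\wedge T})$ is a submartingale that vanishes from time $T$ on. To see that $h_W$ is harmonic, apply the Markov property at a fixed time $u$ in \eqref{hlim}. By \eqref{Mbound}, the integrable variable $CD(\xi_u)$ dominates, so the limit can be taken inside the expectation.

By \eqref{hD}, $h$ satisfies \eqref{unique}. If $g$ is another such harmonic function, then \eqref{Mbound} gives, as $t\to\infty$,
\[
|g(x)-h(x)|\leq o(1)\,\mE^x\big[D_{\sqrt{1+t}}(\xi_t);T>t\big]\to0.
\]

Finally, suppose that $\mu(z)>0$ with $|z|\geq2$. By reflection we may assume $z\geq2$. Taking $r$ in \eqref{hD} to be the smallest gap of $y\in W\cap S$, we see that $h_W(y)>0$ when all gaps are large. By harmonicity it suffices to reach such a $y$ from any $x\in S$ without a collision. Moving the particles up by repeated jumps $z$, starting with the top one, we can make all gaps as large as we wish. By $(A)$, a bounded number of jumps of two neighbours then makes their gap congruent to $1$ modulo $z$. Further jumps $z$ carry the lower one past the upper one. Thus any two neighbours can be exchanged, and every order can be reached.
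\end{proof}

\subsection{The non-collision probability}

We first show that the weight $D$ is carried by paths of diffusive size.

\begin{lemma}\label{lem_tight}
There is a function $\chi$ with $\chi(K)\to0$ as $K\to\infty$ such that, for all $x\in S$ and $s\geq1$,
\[
\mE^x\Big[D(\xi_s);\ T>s,\ \sup_{u\leq s}|\bar\xi_u-x|>K\sqrt s\Big]\leq\chi(K)D(x).
\]
\end{lemma}

\begin{proof}
Let $s\in(t_N,t_{N+1}]$, so that $2^N\leq2\sqrt s$. Put $a_n=2^{(N-n)/2}K/8$. Then $\sum_{n\leq N}2^na_n\leq K\sqrt s$. On the event in the lemma, we therefore have $\max_iw_i^{(n)}>a_n$ for some $n\leq N$.

For a given $n$, use \eqref{Mbound} before and after the $n$-th step, and \eqref{weights} during it. This bounds the contribution of $n$ by $CD(x)\psi_{2^n}(a_n)$. By Lemma \ref{lem_w}, for any $n_0$,
\[
\sum_{n\leq N}\psi_{2^n}(a_n)\leq n_0\sup_r\psi_r(K/8)+C/K+C\bar\eps(2^{n_0}).
\]
Let $K\to\infty$ and then $n_0\to\infty$.
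\end{proof}

With these bounds in hand, the passage to Brownian motion at an intermediate time follows the usual scheme for walks in cones \cite{DW10,DW15}.

\begin{proof}[Proof of Theorem \ref{thm_tail}]
\textbf{Step 1:} Let $g:\mR^k\to[-1,1]$ be continuous, $a_W=\int g\phi_W$ and $H=\sum_Wa_Wh_W$. We show that, for $|x|=o(\sqrt t)$,
\begin{equation}\label{weak}
t^{p/2}\,\mE^x\big[g(\bar\xi_t/\sqrt t);T>t\big]-H(x)=o(h(x)).
\end{equation}
Fix $K>1$ and $\delta\in(0,1/2)$. Put $s=\delta t$ and
\[
G=t^{p/2}\,\mE^x\big[g(\bar\xi_t/\sqrt t)\ind_{\{T>t\}}\mid\cF_s\big].
\]
Since $H$ is harmonic, the left-hand side of \eqref{weak} equals $\mE^x[G-H(\xi_s);T>s]$. By \eqref{Tbound} and Theorem \ref{thm_harm}, both $|G|$ and $|H(\xi_s)|$ are at most $CD(\xi_s)$. By Lemma \ref{lem_tight}, the event $\{|\bar\xi_s|>K\sqrt s\}$ contributes at most $C\chi(K-1)D(x)$ for large $t$.

On $\{T>s,\ |\bar\xi_s|\leq K\sqrt s\}$, Lemma \ref{lem_pair}(iii) shows that $t^{-p/2}G$ differs uniformly by $o(1)$ from the corresponding expectation for killed Brownian motion, started at $\bar\xi_s/\sqrt t$ and run for time $1-\delta$. This starting point has norm at most $K\sqrt\delta$. So (B1) and Brownian scaling give
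\[
\Big|G-D(\xi_s)\sum_Wa_W\ind_W(\xi_s)\Big|\leq\big(e_K(\delta)+o(1)\big)s^{p/2},
\]
where $e_K(\delta)\to0$ as $\delta\to0$. By \eqref{hD} with $r=\sqrt s$, the same bound holds for $|G-H(\xi_s)|$. Since $s^{p/2}\mP^x(T>s)\leq CD(x)$ and $D\leq h$, the left-hand side of \eqref{weak} is bounded in absolute value by
\[
C\big(\chi(K-1)+e_K(\delta)+o(1)\big)h(x).
\]
Let $t\to\infty$, $\delta\to0$ and $K\to\infty$, in this order. This proves \eqref{weak}. The choice $g=1$ gives the first assertion.

\textbf{Step 2:} To prove \eqref{ell1}, pass to a subsequence along which $h_W(x)/h(x)\to\lambda_W$ for all $W$, and put $f=\sum_W\lambda_W\phi_W$. Consider the mass function
\[
y\mapsto h(x)^{-1}t^{p/2}\,\mP^x(\xi_t=y,\ T>(1-\delta)t).
\]
It dominates the same expression with $T>t$. By Step 1, the $\ell^1$ distance between the two tends to $\kappa_k((1-\delta)^{-p/2}-1)$.

Apply \eqref{weak} at time $(1-\delta)t$, and the local limit theorem for the remaining time $\delta t$. After centring and rescaling, the mass function converges locally uniformly to the convolution $f_\delta$ of $(1-\delta)^{-(p+k)/2}f(\cdot/\sqrt{1-\delta})$ with the centred normal density of covariance $\delta I$. The total masses converge too, so the convergence holds in $L^1$ by Scheff\'e's lemma. As $f_\delta\to f$ in $L^1$ for $\delta\to0$, this proves \eqref{ell1}.
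\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_local}]
By time reversal, the probability in question equals
\[
\sum_{z\in S}\mP^x(\xi_{t/2}=z,T>t/2)\,\hat\mP^{y+\lfloor vt\rfloor\one}(\xi_{t/2}=z,T>t/2).
\]
Both factors are $O(t^{-(p+k)/2})$ uniformly in $z$, by \eqref{Tbound} at time $t/4$ and the local limit theorem. So each may be replaced by its approximation from \eqref{ell1}, with a total error $o(t^{-p-k/2})$. What remains is a Riemann sum for
\[
(t/2)^{-p-k/2}\sum_Wh_W(x)\hat h_W(y)\int\phi_W^2.
\]
Now use \eqref{mehta} and $p+k/2=k^2/2$.
\end{proof}

\subsection{Conditioning and long-time behaviour}

\begin{proof}[Proof of Theorem \ref{thm_cond}]
(i) By the Markov property,
\[
\mP^x(\Lambda\mid T>t)=\mE^x\Big[\frac{\mP^{\xi_u}(T>t-u)}{\mP^x(T>t)};\ \Lambda,\ T>u\Big].
\]
The ratio tends to $h(\xi_u)/h(x)$ by Theorem \ref{thm_tail}. For large $t$ it is at most $CD(\xi_u)$ by \eqref{Tbound}, so dominated convergence applies.

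(ii) The strong Markov property and \eqref{series} give $h(y)=V(y)+\sum_zh(z)\nu_1^y(z)$. Hence
\[
\mP_h^y(\tau_1=\infty)=1-\frac1{h(y)}\sum_zh(z)\nu_1^y(z)=\frac{V(y)}{h(y)}.
\]
Multiply by $\mP_h^x(\tau_n<\infty,\xi_{\tau_n}=y)=\nu_n^x(y)h(y)/h(x)$ and sum over $y\in W\cap S$. By \eqref{series}, the resulting probabilities add up to one.

(iii) Write $X_u=\bar\xi_{tu}/\sqrt t$ and fix $0<\delta<a$. Let $\Psi$ be a bounded continuous functional of $(X_{\delta+u})_{u\leq a-\delta}$ that vanishes when the supremum norm of the path is large. Where $\Psi\neq0$, \eqref{hD} gives $h(\xi_{at})=t^{p/2}(D(X_a)+o(1))$. Apply \eqref{weak} at time $\delta t$ and Lemma \ref{lem_pair}(iii) afterwards. With $B$ a Brownian motion, $\mE_h^x[\Psi]$ converges to
\[
\sum_W\frac{h_W(x)}{h(x)}\int D(y)\phi_W(y)\,\mE^{\sqrt\delta y}\Big[\Psi(B)\frac{D(B_{a-\delta})}{D(\sqrt\delta y)};\ B_u\in W\text{ for }u\leq a-\delta\Big]\dd y.
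\]
By (B1), this is the expectation of $\Psi$ under the claimed limit. That limit is a probability measure, so we obtain convergence in law on $[\delta,a]$. On the initial interval, Lemma \ref{lem_tight} and $h\leq CD$ give
\[
\limsup_{t\to\infty}\mP_h^x\Big(\sup_{u\leq\delta}|X_u|>2\delta^{1/4}\Big)\leq C\chi(\delta^{-1/4}).
\]
Letting $\delta\to0$ completes the proof.
\end{proof}

\subsection{Correlation functions of coalescing walks}

As in \cite{BK,LTZ}, we start from the evolution equation for $\rho_t$, which involves one additional point. We show that this additional term is small over a short fraction of the time. Theorem \ref{thm_tail} then determines how $\rho_t(x)$ depends on $x$, and the constant is found by averaging over $x$.

The first lemma is known; negative correlation for coalescing walks goes back to Arratia \cite{Ar81}. We include the short proof.

\begin{lemma}\label{lem_hier}
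Let $y$ be a tuple of $m\geq1$ distinct sites. Then $\rho_t(y)\leq(C/\sqrt t)^m$. Moreover, with $\xi$ and $T$ referring to $m$ dual walks, and $0\leq s\leq t$,
\begin{equation}\label{duhamel}
\rho_t(y)=\hat\mE^y[\rho_{t-s}(\xi_s);T>s]-\int_0^s\hat\mE^y[J_{t-u}(\xi_u);T>u]\,\dd u,
\end{equation}
where $J_t(y)=\sum_{i,z}\mu(z)\rho_t(y_1,\dots,y_m,y_i-z)\geq0$.
\end{lemma}

\begin{proof}
For the bound we may take $\eta_0=\mZ$, by monotonicity. The number of ancestors of a site has mean one, so an occupied site has a right-most ancestor. By translation invariance, $\mP(0\in\eta_t)\leq\theta_t(1)\leq C/\sqrt t$, with $\theta_t$ as in the proof of Lemma \ref{lem_pair}.

Let $A_i(s)$ be the set of sites at time $t-s$ from which the arrows lead to $y_i$ at time $t$. These sets are finite and disjoint. The function $f_u(A)=\mP(A\cap\eta_u\neq\emptyset)$ is increasing in $A$, and $f_{t-s}(A_i(s))$, $s\leq t$, is a bounded martingale of finite variation. Its terminal value is $\ind_{\{y_i\in\eta_t\}}$. At any arrow, at most one of the sets gains a site and at most one other loses a site. So at most two of the martingales jump together, and then in opposite directions. By the product rule, their product is a supermartingale. Hence $\rho_t(y)\leq\mP(0\in\eta_t)^m$.

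For general $\eta_0$, the event $\{y_1,\dots,y_m\in\eta_t\}$ is destroyed when one of these $m$ particles jumps. It is created when exactly one site $y_i$ is empty and a particle jumps there from a site $y_i-z$ outside $y$. Therefore $\partial_t\rho_t=\hat\cL\rho_t-J_t$ on tuples with distinct entries. Since $\rho_t$ vanishes on all other tuples, Dynkin's formula gives \eqref{duhamel}.
\end{proof}

Applying \eqref{Tbound} to $k+1$ walks would require a stronger moment condition. The next lemma avoids this by comparing the additional walk with only one of the others.

\begin{lemma}\label{lem_J}
For $x\in S$, $t\geq8$ and $0<\delta\leq1/8$,
\[
\int_0^{\delta t}\hat\mE^x[J_{t-u}(\xi_u);T>u]\,\dd u\leq C\sqrt\delta\,D(x)\,t^{-(k+p)/2}.
\]
\end{lemma}

\begin{proof}
Fix $u\leq\delta t$ and put $r=\sqrt{1+u}$, so that $r^2\leq t/4$. Let $y\in S$ and suppose that $y'=(y,y_i-z)$ has distinct entries. Run $k+1$ dual walks from $y'$. Let $T'$ be their collision time, let $\xi$ denote the first $k$ of them, and let $\sigma$ be the meeting time of walks $i$ and $k+1$. Lemma \ref{lem_hier}, followed by \eqref{Tbound} from time $r^2$ on, gives
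\[
\rho_{t-u}(y')\leq Ct^{-(k+1)/2}\,\hat\mP^{y'}(T'>t/2)\leq Ct^{-(k+1+p)/2}\,\hat\mE^{y'}[D(\xi_{r^2});\sigma>r^2].
\]
Let $q=\max(2,k-1)$. By \eqref{weights} and independence, the last expectation is at most $CD_r(y)\,\hat\mE^{y'}[w_i^q;\sigma>r^2]$. Now
\[
w_i\leq1+\frac1r\sum_{n:\,t_n<r^2}2^nw_i^{(n)},
\]
and $w_i^{(n)}$ is independent of the event $\{\sigma>t_n\}$, which has probability at most $C|z|2^{-n}$. Minkowski's inequality and Lemma \ref{lem_w} yield
\[
\big\|w_i\ind_{\{\sigma>r^2\}}\big\|_q\leq C\Big(\frac{|z|}r\Big)^{1/q}+\frac Cr\sum_{n:\,2^n\leq2r}2^n\big(|z|2^{-n}\big)^{1/q}\leq C\Big(\frac{|z|}r\Big)^{1/q}.
\]
Since $\sum|z|\mu(z)\leq1$, we conclude that
\[
J_{t-u}(y)\leq Ct^{-(k+1+p)/2}(1+u)^{-1/2}D_{\sqrt{1+u}}(y).
\]
It remains to apply \eqref{Mbound} and to integrate over $u$.
\end{proof}

For $\beta>0$ and $1\leq i\leq k$, let $I_i=((i-1)\beta\sqrt t,\,i\beta\sqrt t\,]\cap\mZ$, and let $N_i$ be the number of points of $\eta_t$ in $I_i$. Let $Q_u(\beta)$ be the probability that independent Brownian motions from $0,\beta,\dots,k\beta$ do not meet up to time $u$. The restarting argument in the following proof is that of Newman, Ravishankar and Sun \cite{NRS}.

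\begin{lemma}\label{lem_int}
$\mP(\min_iN_i\geq1)\to Q_1(\beta)$ as $t\to\infty$.
\end{lemma}

\begin{proof}
Let $A$ be a finite set of rationals. For $a\in A$, follow the particle of $\eta_0$ closest to $a\sqrt t-vt$. Its distance from that point is tight, by translation invariance. By Lemma \ref{lem_pair}(iii), the rescaled positions of these particles at time $t$ converge to those of coalescing Brownian motions from $A$ at time $1$. Let $A$ increase to $\mathbb{Q}$. Then (B2) shows that the lower limit is at least $Q_1(\beta)$.

For the upper limit, fix $\delta\in(0,1)$ and $K>k\beta$. Call a particle of $\eta_{\delta t}$ near if it lies within $K\sqrt t$ of $-v(1-\delta)t$. By Lemma \ref{lem_hier} and Chebyshev's inequality, the expected number of other particles that end in $\bigcup_iI_i$ is at most $C\beta\delta^{-1/2}(K-k\beta)^{-2}$. The number of near particles has bounded mean. So, along subsequences, their rescaled positions converge in law to a finite random configuration. Any finite system of coalescing Brownian motions is part of a system started from a dense set, and almost surely no particle ends at a given point. Lemma \ref{lem_pair}(iii) and (B2) therefore bound the upper limit by
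\[
Q_{1-\delta}(\beta)+C\beta\delta^{-1/2}(K-k\beta)^{-2}.
\]
Let $K\to\infty$ and then $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_coal}]
Note that $k+p=k(k+1)/2$. Put
\[
R_t(x)=t^{(k+p)/2}\rho_t(x)/\hat h(x).
\]
By \eqref{duhamel} with $s=t/2$ and \eqref{Tbound}, we have $R_t\leq C$.

\textbf{Step 1:} We show that $R_t$ is asymptotically constant in $x$. Take $s=\delta t$ in \eqref{duhamel}, with $\delta\leq1/8$. Since $t^{k/2}\rho_{t-s}$ is bounded, we may insert \eqref{ell1} in the first term. Together with Lemma \ref{lem_J} this gives, for $|x|=o(\sqrt t)$,
\[
R_t(x)=\sum_W\frac{\hat h_W(x)}{\hat h(x)}\,\delta^{-(k+p)/2}\sum_y\phi_W\Big(\frac{y+vs\one}{\sqrt s}\Big)\rho_{t-s}(y)+O(\sqrt\delta)+o(1).
\]
The function $\rho_{t-s}$ is symmetric, so the inner sum is the same for all $W$. The main term therefore does not depend on $x$. As $\delta$ is arbitrary, $R_t(x)-R_t(x')\to0$ for $|x|,|x'|=o(\sqrt t)$. By a diagonal argument,
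\[
\omega(\beta):=\limsup_{t\to\infty}\ \sup_{|x|,|x'|\leq k\beta\sqrt t}|R_t(x)-R_t(x')|\longrightarrow0\qquad\text{as }\beta\to0.
\]

\textbf{Step 2:} We compute $\mE[N_1\cdots N_k]$ in two ways. Let $d_k=\prod_{0\leq i<j\leq k}(j-i)$. Integrating $\Delta(y)=\det(y_i^{j-1})$ row by row gives
\[
\int_{(0,1)\times\dots\times(k-1,k)}\Delta(y)\,\dd y=\det\Big(\frac{i^j-(i-1)^j}j\Big)_{i,j=1}^k=\frac{d_k}{k!}.
\]
By \eqref{hD} with $r=\sqrt t$, the sum of $\hat h$ over $I_1\times\dots\times I_k$ is thus asymptotic to $(\beta\sqrt t)^{k+p}d_k/k!$. Hence, for $|x|=o(\sqrt t)$,
\begin{equation}\label{first}
\mE[N_1\cdots N_k]=\sum_{y\in I_1\times\dots\times I_k}\rho_t(y)=\big(R_t(x)+O(\omega(\beta))+o(1)\big)\frac{d_k}{k!}\beta^{k+p}.
\end{equation}
On the other hand,
\[
0\leq N_1\cdots N_k-\ind_{\{\min_iN_i\geq1\}}\leq\sum_j(N_j-1)\,N_1\cdots N_k.
\]
The mean of the right-hand side is a sum of $\rho_t$ over at most $C(\beta\sqrt t)^{k+1}$ tuples of length $k+1$. By \eqref{duhamel} with $s=t/2$, and \eqref{Tbound} for the first $k$ walks, each term is at most $Ct^{-(k+1)/2}\beta^p$. With Lemma \ref{lem_int} we obtain
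\begin{equation}\label{second}
\mE[N_1\cdots N_k]=Q_1(\beta)+O(\beta^{k+p+1})+o(1).
\end{equation}
By (B1) for $k+1$ particles, $Q_1(\beta)\sim\kappa_{k+1}d_k\beta^{k+p}$ as $\beta\to0$. Compare \eqref{first} with \eqref{second}, and let $t\to\infty$ and then $\beta\to0$. This gives $R_t(x)\to k!\,\kappa_{k+1}$.
\end{proof}

\section{Extension to heavier tails}

In this section we keep $(A)$ and suppose that $(M)$ fails, so that $k\geq3$. We do not determine the exact decay in this case, but prove that it is slower than in \eqref{fisher} and \eqref{multi}. Large jumps make $\mE^x[D(\xi_t);T>t]$ unbounded, and the task is to show that this persists for endpoints of diffusive size.

\begin{proposition}\label{prop_nec}
There is a constant $K$ such that, for every $x\in S$,
\[
m^*(t):=\mE^x\big[D(\xi_t);\ T>t,\ |\bar\xi_t|\leq K\sqrt t\,\big]\longrightarrow\infty\qquad\text{as }t\to\infty.
\]
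\end{proposition}

\begin{proof}
Let $m(t)=\mE^x[D(\xi_t);T>t]\in[0,\infty]$.

\textbf{Step 1:} We show that, for a suitable $K$,
\begin{equation}\label{lower}
\liminf_{t\to\infty}m^*(t)\geq\tfrac12e^{-2k}\sup_{u\geq0}m(u).
\end{equation}
For $L\geq1$, let $\Omega_L$ be the event that, for every $n$, no jump in the $n$-th step exceeds $\max(L,2^n)$ in absolute value. Since $\sum_n4^n\mu(|z|>2^n)\leq4/3$, we have $\mP^x(\Omega_L)\geq e^{-2k}$, and $\mP^x(\Omega_L)\uparrow1$ as $L\to\infty$. Let $\mP_L^x$ be the law conditioned on $\Omega_L$. Under it the coordinates are still independent and identically distributed, with truncated jump rates in each step. So $\Delta(\xi_t)$ is a martingale, and
\[
m_L(t)=\mE_L^x[D(\xi_t);T>t]
\]
is non-decreasing, with $m_L(0)=D(x)\geq1$.

Consider a step with $r=2^n\geq L$. The truncation shifts the mean displacement by at most $r^2\sum_{|z|>r}|z|\mu(z)\leq r$. As in the proof of Lemma \ref{lem_w}, every moment of $w_i^{(n)}$ under $\mP_L^x$ is therefore bounded uniformly in such $n$ and $L$. Put
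\[
\Phi_r(y)=r^p+|y|^{p+1}/r.
\]
We claim that, on $\{T>t_n\}$ and with $y=\bar\xi_{t_n}$,
\begin{equation}\label{contr2}
\mE_L^x\big[\Phi_{2r}(\bar\xi_{t_{n+1}})\ind_{\{T>t_{n+1}\}}\mid\cF_{t_n}\big]\leq\tfrac34\Phi_r(y)+CD(y).
\end{equation}
Since $(a+b)^{p+1}\leq\frac43a^{p+1}+Cb^{p+1}$ for $a,b\geq0$, the left-hand side is at most $\frac23|y|^{p+1}/r+Cr^p$. This proves \eqref{contr2} if $|y|\geq K_0r$ for a large constant $K_0$. Suppose that $|y|<K_0r$. If two coordinates of $y$ are within $\delta r$, then Lemma \ref{lem_pair}(i) and $\mP^x(\Omega_L)\geq e^{-2k}$ show that the step is survived with probability at most $C\delta$. By the Cauchy--Schwarz inequality the left-hand side is then at most $C\sqrt\delta\,r^p\leq\frac34r^p$, for a small constant $\delta$. In the remaining case it is at most $Cr^p\leq C\delta^{-p}D(y)$. This proves \eqref{contr2}.

The numbers $M_n=\mE_L^x[\Phi_{2^n}(\bar\xi_{t_n});T>t_n]$ are finite, and $M_{n+1}\leq\frac34M_n+Cm_L(t_n)$ once $2^n\geq L$. As $m_L$ is non-decreasing and at least one, $M_n\leq Cm_L(t_n)$ for all large $n$, with $C$ independent of $L$ and $x$. For large $t\in[t_n,t_{n+1}]$ it follows that
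\[
\mE_L^x\big[|\bar\xi_t|^{p+1};T>t\big]\leq C2^nM_n\leq C\sqrt t\,m_L(t).
\]
Now $D(\xi_t)\leq(2|\bar\xi_t|)^p$. So the event $\{|\bar\xi_t|>K\sqrt t\}$ contributes at most $Cm_L(t)/K$ to $m_L(t)$. For $K=2C$ we obtain
\[
\liminf_{t\to\infty}m^*(t)\geq\tfrac12e^{-2k}m_L(u)\geq\tfrac12e^{-2k}\,\mE^x[D(\xi_u);T>u,\Omega_L]
\]
for all $u$ and $L$. Monotone convergence as $L\to\infty$ gives \eqref{lower}.

\textbf{Step 2:} It remains to show that $\sup_um(u)=\infty$. If $k\geq4$, restrict to paths with exactly one jump in $[0,1]$. Since $D(x+ze_1)$ grows like $|z|^{k-1}$, we get $m(1)=\infty$.

Let $k=3$. Then $(A)$ suffices for $\cL\Delta=0$ and for Dynkin's formula
\[
m(t)=D(x)+\int_0^t\mE^x[\cL D(\xi_s);T>s]\,\dd s.
\]
For $y\in S$, subtracting $\sgn(\Delta(y))\cL\Delta(y)=0$ gives
\[
\cL D(y)=2\sum_{i,z}\mu(z)D(y+ze_i)\,\ind_{\{\Delta(y+ze_i)\Delta(y)<0\}}.
\]
Let $d$ be the distance between the two outer particles, so that $D(y)\leq d^3$. A jump of the middle particle with $|z|\geq2d$ reverses the sign of $\Delta$. After it, the value of $D$ is at least $dz^2/4\geq D(y)z^2/(4d^2)$. On $\{|\bar\xi_s|\leq K\sqrt s\}$ we have $d\leq2K\sqrt s$, and so
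\[
m(t)\geq c\int_1^t\frac{m^*(s)}s\sum_{|z|\geq4K\sqrt s}z^2\mu(z)\,\dd s.
\]
By \eqref{lower} and $m(0)\geq1$, the function $m^*(s)$ is bounded away from zero for large $s$. Since $\sum z^2\log|z|\,\mu(z)=\infty$, the integral diverges as $t\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_nec}]
Since $D(\xi_t)\leq(2|\bar\xi_t|)^p$, Proposition \ref{prop_nec} gives
\begin{equation}\label{diverge}
t^{p/2}\,\mP^x\big(T>t,\ |\bar\xi_t|\leq K\sqrt t\,\big)\longrightarrow\infty.
\end{equation}
This implies the first claim. For the second, follow only the particles that start from the entries of some $y\in S$. By time reversal,
\[
\rho_t(x)\geq\mP^y(\xi_t=x,T>t)=\hat\mP^x(\xi_t=y,T>t).
\]
Sum over the at most $Ct^{k/2}$ points $y$ with $|y+vt\one|\leq K\sqrt t$, and apply \eqref{diverge} to the dual walks. This shows that $t^{(k+p)/2}\rho_t(x)\to\infty$.
\end{proof}

\end{document}
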